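\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Optimal velocity bounds for quantum walks]{Optimal Velocity Bounds for Quantum Walks with a Prescribed Transmission Profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a one-dimensional quantum walk can be when its transmission parameters are prescribed and the phases of its coins are free. For a periodic profile, the maximal velocity is given by an explicit convex minimization problem, and it is attained with coins of the same period. This turns the bottleneck and harmonic-type estimates of Abdul-Rahman, Jackson and Ong into sharp bounds. We then remove periodicity. The harmonic mean bound holds for every coin sequence, which answers a question of those authors. The variational formula remains exact for every profile that stays away from perfect reflection and perfect transmission, however disordered it is. An example shows that it can fail for unrestricted profiles. The results carry over to CMV matrices.
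\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quantum walk on the line moves by repeated partial transmission and reflection. The coin at site $j$ has a \emph{transmission parameter} $r_j$, the modulus of its $(1,1)$-entry, and it has phases, which decide how the partial waves interfere. In this paper we ask for the best velocity bound that can be stated in terms of the profile $r=(r_j)$ alone. Equivalently, we maximize the velocity over the phases.

Coined walks are closely related to CMV matrices \cite{CGMV}, and their dynamics is very sensitive to the phases. For the constant profile $r_j=r$, the homogeneous walk has velocity $r$. A rational electric field of odd period $p$ changes only the phases, yet it lowers the velocity to $r^p$ \cite{AS,ACSW,ACS}. Random coins typically produce localization \cite{JM,ASW}.

The closest earlier work is that of Abdul-Rahman, Jackson and Ong \cite{AJO}, which treats $p$-periodic coins. Their Theorem 2.5 states that the velocity satisfies
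\begin{equation}\label{eq:AJO1}
v\le \widetilde H\le H=p\Big(\sum_{j=1}^p\frac1{r_j}\Big)^{-1},
\end{equation}
where $\widetilde H$ adds to the sum a term that measures the variation of neighboring coins. Their Theorem 2.3 concerns a single parameter $\varrho$ tending to zero, flanked by $L$ and $R$ perfect transmitters. If some other coin scatters, it gives
\begin{equation}\label{eq:AJO2}
\lim_{\varrho\to0}\frac v\varrho\le\frac p{2\sqrt{(L+1)(R+1)}}.
\end{equation}
They ask whether harmonic-type bounds extend to limit-periodic walks. For non-periodic coins, Abdul-Rahman, Jackson and Salah \cite{AJS} bound the velocity in terms of the transmission parameters along subsequences of sites. In continuous time, inhomogeneous light cones have been studied for spin chains \cite{BEGG} and for Jacobi matrices \cite{MKSI}. The latter work measures distance by summing reciprocal hopping amplitudes.

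Our first main result, Theorem \ref{thm:periodic}, gives the exact maximum of the velocity for every periodic profile. A dual formula produces explicit bounds, the simplest of which is $H$. As a consequence, Theorem \ref{thm:bottleneck} replaces \eqref{eq:AJO2} by an inequality that holds for every $\varrho$ and has the best constant.

Our second main result, Theorem \ref{thm:exact}, shows that the same variational problem gives the optimal bound without periodicity. It applies, for instance, whenever $0<\inf r_j\le\sup r_j<1$. The difficulty here is to prove that the bound cannot be lowered. One can make the medium transparent at one energy, but a wave packet of finite width would still feel the disorder of the profile. We construct phases that make it transparent on a whole interval of energies, at an arbitrarily small cost in velocity. We also prove, in Theorem \ref{thm:general}, that the harmonic bound needs no assumption on the coins.

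Several ingredients come from earlier work. The conserved current and its relation to the group velocity are used as in \cite{AJO}. Modified position operators were used to bound the velocity of quantum walks in \cite{AJS}, and we combine them with the standard method of exponential weights. The encoding of Verblunsky coefficients by a path in the hyperbolic plane is due to Valk\'o and Vir\'ag \cite[Section 5]{VV}. To our knowledge, the variational formula and the construction of the phases are new.

Section \ref{sec:results} contains the model and the statements. Section \ref{sec:current} develops the method for the upper bounds, and Section \ref{sec:periodic} treats periodic profiles. Section \ref{sec:chains} introduces hyperbolic chains, which are used in Section \ref{sec:phases} to construct the phases. Appendix \ref{app:example} shows that Theorem \ref{thm:exact} needs a hypothesis on the profile. Appendix \ref{app:lower} improves the lower bound of \cite{AJO}.

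\section{The model and main results}\label{sec:results}

\subsection{The shift-coin setup}
Vectors in $\ell^2(\Z)\otimes\C^2$ are written $\psi=(\psi_j^+,\psi_j^-)_{j\in\Z}$, and $\delta_j^\pm$ is the standard basis. A coin sequence $c=((a_j,b_j))_{j\in\Z}$, with $|a_j|^2+|b_j|^2=1$, defines the walk $U=U(c)$ by
\begin{equation}
\begin{bmatrix}(U\psi)^+_{j+1}\\ (U\psi)^-_{j-1}\end{bmatrix}
=C_j\begin{bmatrix}\psi_j^+\\ \psi_j^-\end{bmatrix},\qquad
C_j=\begin{bmatrix}a_j&b_j\\-\overline{b_j}&\overline{a_j}\end{bmatrix}.
\end{equation}
With $Q\delta_j^\pm=j\delta_j^\pm$, its velocity is
\begin{equation}
v(U)=\sup_{\substack{\psi\in\Dom Q\\ \|\psi\|=1}}\limsup_{t\to\infty}\frac1t\|QU^t\psi\|.
\end{equation}
Since $\|QU^t\psi\|\le\|Q\psi\|+t\|\psi\|$, it suffices to take the supremum over finitely supported $\psi$.

A \emph{profile} is a sequence $r\in(0,1]^\Z$. We write $\CC(r)$ for the set of all coin sequences with $|a_j|=r_j$. To each site we attach the length $d_j\ge0$ given by
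\begin{equation}\label{eq:d}
\cosh\frac{d_j}2=\frac1{r_j},\qquad\text{that is,}\qquad d_j=\log\frac{1+|b_j|}{1-|b_j|}.
\end{equation}
The \emph{bond} $j$ joins the sites $j$ and $j+1$. It carries the basis vectors $\delta_{j+1}^+$ and $\delta_j^-$. We consider real numbers $s_j$ on the bonds that satisfy the triangle inequalities
\begin{equation}\label{eq:tri}
|s_{j-1}-s_j|\le d_j\le s_{j-1}+s_j .
\end{equation}
As we shall see, $\cosh s_j$ is the mass on bond $j$ of a stationary wave with unit current.

\subsection{The optimal bound for periodic profiles}
For a $p$-periodic profile, set
\begin{equation}\label{eq:Tp}
\T_p:=\min\Big\{\sum_{j=1}^p\cosh s_j:\ s\text{ is $p$-periodic and satisfies \eqref{eq:tri} for all }j\Big\},
\qquad V_p(r):=\frac p{\T_p}.
\end{equation}
The dual problem involves the functions
\begin{equation}\label{eq:Delta}
\Delta_j(\lambda,\mu):=\frac1{r_j}\sqrt{(\lambda+\mu)^2-|b_j|^2(\lambda-\mu)^2},
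\qquad\text{defined for }\lambda+\mu\ge|b_j||\lambda-\mu| .
\end{equation}
A real sequence $\xi$ is \emph{admissible} if $\Delta_j(\xi_{j-1},1-\xi_j)$ is defined for every $j$. Every sequence with values in $[0,1]$ is admissible.

\begin{theorem}\label{thm:periodic}
Let $r$ be a $p$-periodic profile. Then
\begin{equation}
\max_{c\in\CC(r)}v(U(c))=V_p(r),
\end{equation}
and the maximum is attained at a $p$-periodic $c$. Moreover,
\begin{equation}\label{eq:dual}
\T_p=\max\Big\{\sum_{j=1}^p\Delta_j(\xi_{j-1},1-\xi_j):\ \xi\text{ is $p$-periodic and admissible}\Big\}.
\end{equation}
\end{theorem}

The proof is given in Section \ref{sec:periodic}. We add three remarks.
\begin{enumerate}[(A)]
\item The maximum runs over all phases, periodic or not. Since it is attained with periodic coins, \eqref{eq:AJO1} gives $V_p(r)\le\widetilde H$.
\item Each admissible $\xi$ gives an explicit bound. The choice $\xi\equiv\frac12$ gives $H$. Let $S$ be a set of cyclically non-adjacent sites in one period, $p\ge2$, and take $\xi\in[0,1]^p$ with $\xi_{j-1}=1$ and $\xi_j=0$ for $j\in S$. Then $v\le p\,(2\sum_{j\in S}1/r_j)^{-1}$. In particular, for even $p$ the velocity is at most the smaller of the harmonic means over the even and over the odd sites.
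\item The gain over \eqref{eq:AJO1} can be arbitrarily large. For $(\varrho,1,\dots,1)$ we have $V_p=\varrho$, while $\widetilde H/\varrho\to p$ as $\varrho\to0$.
\end{enumerate}

\subsection{The sharp bottleneck constant}
Let $p\ge2$. Single out any site, label it $0$, and put $\varrho=r_0$. Define $D_j=d_1+\dots+d_j$ for $0\le j\le p-1$, $D=D_{p-1}$, and
\begin{equation}
\kappa:=\min_{0\le x\le D}\ \sum_{j=0}^{p-1}e^{|x-D_j|-D/2}.
\end{equation}
The number $\kappa$ does not depend on $\varrho$.

\begin{theorem}\label{thm:bottleneck}
Let $r$ be $p$-periodic with $r_0=\varrho$.
\begin{enumerate}[(i)]
\item For every $\varrho\in(0,1]$ and every $c\in\CC(r)$, we have $v(U(c))\le p\varrho/\kappa$.
\item If $d_0\ge D$, then
\[
V_p(r)=p\,\Big(\min_{0\le x\le D}\sum_{j=0}^{p-1}\cosh\Big(\frac{d_0-D}2+|x-D_j|\Big)\Big)^{-1}.
\]
\item There are coins with parameters $r_1,\dots,r_{p-1}$ and a phase $\beta$, all independent of $\varrho$, such that the $p$-periodic walk with $(a_0,b_0)=(\varrho,\beta\sqrt{1-\varrho^2})$ satisfies $\lim_{\varrho\to0}v/\varrho=p/\kappa$.
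\end{enumerate}
\end{theorem}

To compare with \eqref{eq:AJO2}, suppose that $D>0$. Then $R+1$ of the $D_j$ equal $0$ and $L+1$ of them equal $D$. These terms alone give $\kappa\ge2\sqrt{(L+1)(R+1)}$, and the inequality is strict as soon as two of the sites $1,\dots,p-1$ scatter. For $(\varrho,\frac45,\frac45,\frac45)$, the constant in \eqref{eq:AJO2} is $2$ and the sharp constant is $\frac85$.

\subsection{Profiles without periodicity}
For a finite interval $I\subset\Z$, let $\T(I)$ be the minimum of $\sum_{j\in I}\cosh s_j$, subject to $s_j\ge0$ and to \eqref{eq:tri} whenever $j-1,j\in I$. Then $\T(I)\ge|I|$, and $\T$ is superadditive. Let $I_n=\{1,\dots,n\}$ for $n>0$ and $I_n=\{n+1,\dots,0\}$ for $n<0$. Define
\begin{equation}
H(r):=\limsup_{|n|\to\infty}\frac{|n|}{\sum_{j\in I_n}1/r_j},\qquad
V(r):=\limsup_{|n|\to\infty}\frac{|n|}{\T(I_n)}.
\end{equation}

\begin{theorem}\label{thm:general}
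\leavevmode
\begin{enumerate}[(i)]
\item For every profile $r$ and every $c\in\CC(r)$, we have $v(U(c))\le H(r)$.
\item Let $r$ be a stationary ergodic process with values in $(0,1]$. Almost surely, $V(r)=\inf_{\ell\ge1}\ell/\mathbb E\,\T(I_\ell)$, and $v(U(c))\le V(r)$ for all $c\in\CC(r)$.
\end{enumerate}
\end{theorem}

We call a profile \emph{uniformly scattering} if
\begin{equation}\label{eq:US}
\inf_j r_j>0\qquad\text{and}\qquad \inf_n\,(d_{n+1}+\dots+d_{n+J})>0\quad\text{for some }J\ge1 .
\end{equation}
This covers every profile with $0<\inf r_j\le\sup r_j<1$. It also covers every almost periodic profile with $\inf r_j>0$, apart from the trivial case $r\equiv1$.

\begin{theorem}\label{thm:exact}
For every uniformly scattering profile,
\begin{equation}\label{eq:exact}
\sup_{c\in\CC(r)}v(U(c))=V(r).
\end{equation}
\end{theorem}

Theorem \ref{thm:general} is proved in Section \ref{sec:current}, and Theorem \ref{thm:exact} in Sections \ref{sec:chains} and \ref{sec:phases}. Some comments are in order.
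\begin{enumerate}[(A)]
\item These two theorems answer the question on limit-periodic walks raised in \cite[Section 2.3]{AJO}. The harmonic bound always holds for them, and \eqref{eq:exact} is the optimal bound when $\inf r_j>0$.
\item Theorem \ref{thm:exact} applies to each realization of an i.i.d.\ profile with values in a compact subset of $(0,1)$. Thus no such disorder in the moduli forces localization, if the phases may depend on the realization. The wave packets that we construct lie in the absolutely continuous subspace.
\item Identity \eqref{eq:exact} is false for general profiles, see Theorem \ref{thm:example}. We do not know whether it holds for all ergodic profiles; outside \eqref{eq:US} we prove only the upper bound for them. We also do not claim that the supremum in \eqref{eq:exact} is attained.
\end{enumerate}

\subsection{Split-step walks and CMV matrices}
Let $W$ be a split-step walk, and let $U$ be the shift-coin walk obtained by interlacing its two coin sequences. By the sieving theorem of \cite{ACSW}, recalled in \cite[Section 2.4]{AJO}, the restrictions of $U^2$ to the even and to the odd sites are split-step walks. One of them is $W$, and $v(U)$ is the larger of their velocities. The two restrictions are intertwined by $U$, which changes the position by one unit. Hence their velocities agree, and $v(W)=v(U)$. A generalized extended CMV matrix with Verblunsky pairs $(\alpha_j,\rho_j)$ is a split-step walk whose interlaced profile is a translate of $(|\rho_j|)$ \cite[Section 2]{AJS}. The theorems above therefore hold in both settings.

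\section{Currents and modified position operators}\label{sec:current}

\subsection{The states of a single coin}
We fix a site, drop its index, and write $b=\sqrt{1-r^2}$ and $Z=\diag(1,-1)$. Let $C$ be a unitary $2\times2$ matrix with $|C_{11}|=r$. For $\phi\in\C^2$ and $\tilde\phi=C\phi$, the masses on the left and right bonds and the current are
\begin{equation}\label{eq:masses}
m=|\phi^+|^2+|\tilde\phi^-|^2,\quad m'=|\tilde\phi^+|^2+|\phi^-|^2,\quad
K=|\phi^+|^2-|\tilde\phi^-|^2=|\tilde\phi^+|^2-|\phi^-|^2 .
\end{equation}

\begin{lemma}\label{lem:local}
As $\phi$ ranges over $\C^2$, the triples $(m,m',K)$ fill the convex cone
\[
\K=\big\{(n+by,\ n-by,\ rx):\ n\ge\sqrt{x^2+y^2}\big\}.
\]
Moreover, the following hold.
\begin{enumerate}[(a)]
\item For $s,s'\ge0$, $(\cosh s,\cosh s',1)\in\K$ if and only if $|s-s'|\le d\le s+s'$.
\item For $m,m'>0$, $(m,m',0)\in\K$ if and only if $|\log(m/m')|\le d$.
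\item The infimum of $\lambda m+\mu m'$ over $(m,m',1)\in\K$ is $\Delta(\lambda,\mu)$ if $\lambda+\mu\ge b|\lambda-\mu|$, and $-\infty$ otherwise. In the first case, $\Delta(\lambda,\mu)|K|\le\lambda m+\mu m'$ on $\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrices $A_\pm=\frac12(Z\pm C^*ZC)$ are Hermitian and anticommute, and $A_+^2=r^2$, $A_-^2=b^2$. In a suitable orthonormal basis they are therefore $r$ and $b$ times two different Pauli matrices. The joint expectations of two Pauli matrices over $\|\phi\|^2=n$ fill the disc of radius $n$. Since
\[
\tfrac12(m+m')=\|\phi\|^2,\qquad K=\langle\phi,A_+\phi\rangle,\qquad \tfrac12(m-m')=\langle\phi,A_-\phi\rangle,
\]
the first claim follows.

If $b=0$, both conditions in (a) say that $s=s'$. If $b>0$, put $\sigma_\pm=\sinh^2\frac{s\pm s'}2$ and $h=\sinh^2\frac d2$. Then $r^{-2}=1+h$ and $b^{-2}=1+1/h$, so the defining inequality of $\K$ reads
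\[
0\le(1+\sigma_+)(1+\sigma_-)-(1+h)-(1+1/h)\sigma_+\sigma_-=\frac{(\sigma_+-h)(h-\sigma_-)}h .
\]
As $\sigma_-\le\sigma_+$, this is equivalent to $\sigma_-\le h\le\sigma_+$, which proves (a). Both conditions in (b) say that $|m-m'|\le b(m+m')$. For (c), minimize $\lambda m+\mu m'=(\lambda+\mu)n+b(\lambda-\mu)y$ over $n\ge\sqrt{r^{-2}+y^2}$. The last claim is the Cauchy--Schwarz inequality $r\Delta|x|+b|\lambda-\mu||y|\le(\lambda+\mu)n$.
\end{proof}

We write $\K_j$ for the cone at site $j$.

\begin{lemma}\label{lem:dual}
Formula \eqref{eq:dual} holds. Similarly, for $I=\{k,\dots,l\}$ with $k<l$, there are $\xi_k,\dots,\xi_l$ with $\xi_k=1$, $\xi_l=0$ and $|\xi_j|\le|I|$ such that
\[
\T(I)=\sum_{j=k+1}^l\Delta_j(\xi_{j-1},1-\xi_j),
\]
all terms being defined.
\end{lemma}

\begin{proof}
By \eqref{eq:masses}, $m,m'\ge|K|$ on $\K_j$. So by Lemma \ref{lem:local}(a), $\T_p$ is the minimum of $\sum_{j=1}^p m_j'$ over the convex set $\{(m_j,m_j',1)\in\K_j\text{ for all }j\}$, under the cyclic linear constraints $m_{j+1}=m_j'$. If all $m_j,m_j'$ equal one large constant, the constraints hold and the point lies in the relative interior of this set. Hence Lagrange multipliers exist \cite[Theorem 28.2]{Rock}:
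\[
\T_p=\max_\xi\ \inf\sum_{j=1}^p\big(m_j'+\xi_j(m_{j+1}-m_j')\big)
=\max_\xi\sum_{j=1}^p\inf\big(\xi_{j-1}m_j+(1-\xi_j)m_j'\big).
\]
Lemma \ref{lem:local}(c) now gives \eqref{eq:dual}. For an interval, the objective is $m_{k+1}+\sum_{j=k+1}^lm_j'$ and the constraints are indexed by $k<j<l$. The same argument applies with $\xi_k=1$ and $\xi_l=0$. Finally, \eqref{eq:Delta} forces $\xi_j\le\xi_{j-1}+1$, and so $|\xi_j|\le|I|$.
\end{proof}

\subsection{A propagation estimate}

\begin{proposition}\label{prop:prop}
Let $c\in\CC(r)$, and let $\xi$ be bounded and admissible. Let $X_0=0$ and
\[
0\le X_j-X_{j-1}\le\Delta_j(\xi_{j-1},1-\xi_j)\qquad\text{for all }j .
\]
Assume that the increments $X_j-X_{j-1}$ are bounded, or that $\xi\equiv\frac12$. Then
\[
v(U(c))\le v_X:=\limsup_{|j|\to\infty}\frac{|j|}{|X_j|}.
\]
\end{proposition}

\begin{proof}
Assume $v_X<\infty$. Put $y_j=\xi_j-\frac12$, and define a diagonal operator by
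\[
X\delta_{j+1}^+=(X_j+y_j)\delta^+_{j+1},\qquad X\delta_j^-=(X_j-y_j)\delta_j^- .
\]
Let $\psi$ be finitely supported, and apply \eqref{eq:masses} to $\phi=\psi_j$. The contribution of site $j$ to $\langle U\psi,XU\psi\rangle-\langle\psi,X\psi\rangle$ is
\begin{equation}\label{eq:step}
(X_j-X_{j-1})K+y_jm'-y_{j-1}m\le\tfrac12(m+m')=\|\psi_j\|^2,
\end{equation}
by Lemma \ref{lem:local}(c). The same inequality holds if every $X_j$ is replaced by $-X_j$ and $y$ is left unchanged.

If $\xi\equiv\frac12$, then $y=0$ and we obtain $\|U^*XU-X\|\le1$. Thus $\|XU^t\psi\|\le\|X\psi\|+t\|\psi\|$. Since $|Q|\le(v_X+\epsilon)|X|+C_\epsilon$ for every $\epsilon>0$, the claim follows.

Now let the increments be bounded. The four values of $X$ involved in \eqref{eq:step} then lie within a fixed distance of $X_j$. Expand $e^{\nu(X-X_j)}$ to first order for small $\nu>0$. The terms of order zero cancel, so site $j$ changes the expectation of $e^{\nu X}$ by at most $e^{\nu X_j}(\nu+C\nu^2)\|\psi_j\|^2$. Also $e^{\nu X_j}\|\psi_j\|^2\le(1+C\nu)\langle\psi_j,e^{\nu X}\psi_j\rangle$. Summing over $j$ and iterating, we get
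\[
\langle U^t\psi,e^{\nu X}U^t\psi\rangle\le e^{(\nu+C'\nu^2)t}\langle\psi,e^{\nu X}\psi\rangle .
\]
Take $\nu<\epsilon/C'$, and use Markov's inequality for both signs of $X_j$. The probability at time $t$ of the bonds with $|X_j|>(1+\epsilon)t$ is then exponentially small. The other bonds satisfy $|j|\le(v_X+\epsilon)(1+\epsilon)t+C_\epsilon$. As $U^t\psi$ is supported in $|j|\le t+C$, the claim follows.
\end{proof}

Partition $\Z$ into intervals $I^{(k)}$ of a common length $\ell\ge2$, and concatenate the sequences $\xi$ given by Lemma \ref{lem:dual}. The result is bounded. It is admissible, since the pair at each junction is $(0,0)$. Given $M>0$, multiply the terms $\Delta_j$ in $I^{(k)}$ by $\min\{1,M/\T(I^{(k)})\}$ and use them as increments. Proposition \ref{prop:prop} yields, for every profile and every $c\in\CC(r)$,
\begin{equation}\label{eq:block}
v(U(c))\le\limsup_{|n|\to\infty}\ |n|\,\Big(\sum_{k:\,I^{(k)}\subset I_n}\min\{\T(I^{(k)}),M\}\Big)^{-1}.
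\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For (i), take $\xi\equiv\frac12$ and $X_j-X_{j-1}=1/r_j$ in Proposition \ref{prop:prop}.

For (ii), Kingman's theorem \cite{King} shows that $\T(I_n)/|n|$ converges almost surely, in both directions, to $\sup_\ell\mathbb E\,\T(I_\ell)/\ell=\lim_\ell\mathbb E\,\T(I_\ell)/\ell\in[1,\infty]$. Fix integers $\ell\ge2$ and $M$. There are $\ell$ partitions of $\Z$ into intervals of length $\ell$. By Birkhoff's theorem, for each of them the averages of $\min\{\T(I^{(k)}),M\}$ converge almost surely, with the same limit in both directions. The mean of these $\ell$ limits is $\mathbb E\min\{\T(I_\ell),M\}$. Using the partition with the largest limit in \eqref{eq:block}, we get $v\le\ell/\mathbb E\min\{\T(I_\ell),M\}$. Let $M\to\infty$ and then $\ell\to\infty$.
\end{proof}

\section{Periodic profiles}\label{sec:periodic}

We first show that every periodic family of masses allowed by Lemma \ref{lem:local} comes from an eigenfunction.

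\begin{lemma}\label{lem:realize}
Let $r$ and $(m_j)$ be $p$-periodic, and suppose that $(m_{j-1},m_j,K)\in\K_j$ for all $j$. Then there are a $p$-periodic $c\in\CC(r)$ and a $p$-periodic solution of $U(c)\psi=\lambda\psi$, with $|\lambda|=1$, such that
\[
|\psi_{j+1}^+|^2=\tfrac12(m_j+K),\qquad|\psi_j^-|^2=\tfrac12(m_j-K).
\]
\end{lemma}

\begin{proof}
Let $\phi_j^\pm=\sqrt{(m_j\pm K)/2}$. Apply Lemma \ref{lem:local} to any coin with parameter $r_j$, and multiply that coin on both sides by diagonal unitaries. This gives a unitary $\tilde C_j$ with parameter $r_j$ that maps $(\phi_{j-1}^+,\phi_j^-)$ to $(\phi_j^+,\phi_{j-1}^-)$. We take $\tilde C_j$ periodic in $j$. Choose $\lambda$ with $\lambda^{2p}\prod_{j=1}^p\det\tilde C_j=1$. Then there are $p$-periodic phases $\epsilon_j$ with $\epsilon_{j-1}/\epsilon_j=\lambda^2\det\tilde C_j$. The coins
\[
C_j=\lambda\diag(\epsilon_j,1)\,\tilde C_j\diag(\overline{\epsilon_{j-1}},1)
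\]
lie in $\mathrm{SU}(2)$, and $\psi_{j+1}^+=\epsilon_j\phi_j^+$, $\psi_j^-=\phi_j^-$ is the required solution.
\end{proof}

We recall two facts from \cite[Sections 3.2 and 5.1]{AJO}, see also \cite{DFO}. A walk of period $p\ge2$ is described by a unitary $2p\times2p$ Floquet matrix $\widehat U(\theta)$, where $\theta=0$ corresponds to periodic functions. Its analytic eigenvalue branches $\lambda_k(\theta)$ satisfy
\begin{equation}\label{eq:floquet}
v(U)=p\max_{k,\theta}|\lambda_k'(\theta)|,\qquad\text{and}\qquad
\langle\psi,\widehat U'\widehat U^*\psi\rangle=i\big(|\psi_1^+|^2-|\psi_p^-|^2\big)\quad\text{for }\psi\in\C^{2p}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
Formula \eqref{eq:dual} is part of Lemma \ref{lem:dual}. Take a maximizer $\xi$ and let $X_j-X_{j-1}=\Delta_j(\xi_{j-1},1-\xi_j)$. Then $X_j/j\to\T_p/p$, and Proposition \ref{prop:prop} gives $v(U(c))\le V_p(r)$ for all $c\in\CC(r)$.

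For $p=1$ we have $V_1=r_1$, the velocity of the homogeneous walk. For $p\ge2$, apply Lemma \ref{lem:realize} with $K=1$ and $m_j=\cosh s_j$, where $s$ is the minimizer in \eqref{eq:Tp}. This gives an eigenvector $\psi$ of $\widehat U(0)$ with $\|\psi\|^2=\T_p$. By \eqref{eq:floquet}, $|\langle\psi,\widehat U'(0)\psi\rangle|=1$. The family $\widehat U(\theta)$ has an orthonormal eigenbasis that is analytic near $\theta=0$ \cite[Chapter II]{Kato}. In this basis, the compression of $\widehat U'(0)$ to an eigenspace of $\widehat U(0)$ is diagonal, with entries $\lambda_k'(0)$. Hence $|\lambda_k'(0)|\ge1/\T_p$ for some $k$, and $v\ge V_p(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bottleneck}]
Let $s$ be periodic and satisfy \eqref{eq:tri}. For $0\le j\le p-1$,
\begin{equation}\label{eq:bottle}
s_0+s_{p-1}\ge d_0,\qquad|s_j-s_0|\le D_j,\qquad|s_j-s_{p-1}|\le D-D_j .
\end{equation}
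In each minimization over $x$, it makes no difference whether $x$ ranges over $[0,D]$ or over $\mathbb R$.

(i) The function $\log\cosh$ is convex and increasing on $[0,\infty)$, so $\cosh s_0\cosh s_{p-1}\ge\varrho^{-2}$. Define $x$ by $\varrho\cosh s_0=e^{x-D/2}$. Then $\varrho\cosh s_{p-1}\ge e^{D/2-x}$. Since $\log\cosh$ is $1$-Lipschitz, \eqref{eq:bottle} gives $\varrho\cosh s_j\ge e^{|x-D_j|-D/2}$. Summing, we obtain $\T_p\ge\kappa/\varrho$.

(ii) Put $h=(d_0-D)/2\ge0$ and $x=s_0-h$. Then $s_{p-1}\ge h+D-x$, and \eqref{eq:bottle} gives $s_j\ge h+|x-D_j|$. Conversely, for $x\in[0,D]$ the numbers $s_j=h+|x-D_j|$ satisfy \eqref{eq:tri} at every site, including the site $0$.

(iii) For $p=2$ we have $\kappa=2$, and the claim follows from \cite[Lemma 2.1]{AJO} with real coins. For $p>2$, it is shown in \cite[Section 4.2]{AJO} that $v/\varrho\to2p\max|\psi_0^+\psi_0^-|$. Here the maximum is over the $p$-periodic eigenfunctions at $\varrho=0$, normalized over one period. Let $x$ be the minimizer defining $\kappa$, and put $m_j=e^{|x-D_j|}$ for $0\le j\le p-1$ and $K=0$. By Lemma \ref{lem:local}(b), the proof of Lemma \ref{lem:realize} applies at the sites $1,\dots,p-1$. At the site $0$ it applies with the perfect reflector $\tilde C_0=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. The resulting eigenfunction has
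\[
\frac{2|\psi_0^+\psi_0^-|}{\|\psi\|^2}=\frac{\sqrt{m_0m_{p-1}}}{\sum_jm_j}=\frac1\kappa .
\]
So the limit is at least $p/\kappa$, and (i) gives equality.
\end{proof}

\section{Hyperbolic chains}\label{sec:chains}

In this section and the next, $r$ is uniformly scattering. Fix $d_*\ge\max\{1,\sup_jd_j\}$, and fix $J$ so large that any $J$ consecutive $d_j$ have sum at least $5d_*$. Unless stated otherwise, constants depend only on $d_*$ and $J$.

\subsection{From chains to coins}
We use the Poincar\'e disc, in which $\dist(0,\zeta)=\log\frac{1+|\zeta|}{1-|\zeta|}$ and $\mathrm{SU}(1,1)$ acts by M\"obius isometries. Set
\begin{equation}\label{eq:Z}
g_\zeta=\frac1{\sqrt{1-|\zeta|^2}}\begin{bmatrix}1&\zeta\\\bar\zeta&1\end{bmatrix},\qquad
Z(\zeta)=g_\zeta Zg_\zeta^{-1}=\frac1{1-|\zeta|^2}\begin{bmatrix}1+|\zeta|^2&-2\zeta\\2\bar\zeta&-1-|\zeta|^2\end{bmatrix}.
\end{equation}
Then $Z(\zeta)_{11}=\cosh\dist(0,\zeta)$, and $gZ(\zeta)g^{-1}=Z(g\zeta)$ for $g\in\mathrm{SU}(1,1)$.

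A \emph{chain} on an interval $I$ is a sequence $(\zeta_j)_{j\in I}$ in the disc with $\dist(\zeta_{j-1},\zeta_j)=d_j$. Its \emph{cost} is $\sum_j\cosh\dist(0,\zeta_j)$. The distances $s_j=\dist(0,\zeta_j)$ can be any sequence satisfying \eqref{eq:tri}, so the least cost is $\T(I)$. An optimal chain has $s_j\le d_*$, because replacing $s_j$ by $\min\{s_j,d_*\}$ preserves \eqref{eq:tri}.

The next lemma is a version of the path representation of \cite{VV}.

\begin{lemma}\label{lem:path}
For every chain on $\Z$ there are $c\in\CC(r)$ and matrices $F_j\in\mathrm{SU}(1,1)$, with $F_j0=\zeta_j$, that have the following property. If $\omega\in\C$ and
\begin{equation}\label{eq:Y}
Y_j=e^{i\omega Z(\zeta_j)}Y_{j-1}\qquad(j\in\Z),
\end{equation}
then $(\psi_{j+1}^+,\psi_j^-)^\top=e^{-i\omega Z/2}F_j^{-1}Y_j$ solves $U(c)\psi=e^{-i\omega}\psi$.
\end{lemma}

\begin{proof}
The equation $U\psi=\lambda\psi$ is equivalent to
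\begin{equation}\label{eq:transfer}
\begin{bmatrix}\psi_{j+1}^+\\\psi_j^-\end{bmatrix}=T_j(\lambda)\begin{bmatrix}\psi_j^+\\\psi_{j-1}^-\end{bmatrix},\qquad
T_j(\lambda)=\frac1{\overline{a_j}}\begin{bmatrix}\lambda^{-1}&b_j\\\overline{b_j}&\lambda\end{bmatrix}.
\end{equation}
Take $a_j=r_j$, so that $T_j(e^{-i\omega})=e^{i\omega Z/2}g_{b_j}e^{i\omega Z/2}$. Start from $F_0=g_{\zeta_0}$ and define $b_j$ and $F_j$ recursively by $F_{j-1}=F_jg_{b_j}$. Here $b_j=-F_{j-1}^{-1}\zeta_j$ for $j>0$, and $b_j=F_j^{-1}\zeta_{j-1}$ for $j\le0$. Then $F_j0=\zeta_j$ and $\dist(0,b_j)=d_j$, so $c\in\CC(r)$ by \eqref{eq:d}. Since $Z(\zeta_j)=F_jZF_j^{-1}$, equation \eqref{eq:Y} becomes \eqref{eq:transfer}.
\end{proof}

\subsection{Gluing and the upper bound}
Fix a point $\zeta_*$ with $\dist(0,\zeta_*)=3d_*$, and let $\dist(0,\zeta)\le2d_*$. Any $J$ consecutive sides can be split into an initial and a final group whose lengths satisfy
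\[
|L_1-L_2|\le d_*\le\dist(\zeta_*,\zeta)\le5d_*\le L_1+L_2,
\]
and the splitting does not depend on $\zeta$. Lay each group along a geodesic, forming the possibly degenerate triangle on the left of the segment between $\zeta_*$ and $\zeta$. This joins $\zeta_*$ to $\zeta$, in either order, by a chain with these $J$ sides. We call this chain a \emph{joint}. It depends continuously on $\zeta$ and stays within a fixed distance of $0$.

\begin{lemma}\label{lem:glue}
There is a constant $C_0$ with the following properties.
\begin{enumerate}[(a)]
\item For adjacent intervals, $\T(I\cup I')\le\T(I)+\T(I')+C_0$.
\item If an initial segment of an optimal chain has cost $\tau$, then the sum of $Z(\zeta_j)$ over this segment satisfies $\|\sum Z(\zeta_j)-\tau Z\|\le\sqrt{2C_0\tau}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $I'$ follow $I$, and take optimal chains on both. If $|I'|<2J$, continue the chain on $I$ arbitrarily. Otherwise, replace the first $2J-1$ vertices on $I'$ by two joints that meet at $\zeta_*$. In both cases there are at most $2J$ new vertices, all at bounded distance from $0$.

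(b) Let the chain be on $I\cup I'$ and the segment on $I$. By \eqref{eq:Z},
\[
\sum_{j\in I}Z(\zeta_j)=\begin{bmatrix}\tau&-\sigma\\\bar\sigma&-\tau\end{bmatrix}=\sqrt{\tau^2-|\sigma|^2}\;Z(\zeta)
\]
for some $\sigma$ with $|\sigma|<\tau$ and some $\zeta$ in the disc. Moving the segment by $g_\zeta^{-1}$ gives a chain of cost $\sqrt{\tau^2-|\sigma|^2}$. On the other hand, $\tau\le\T(I\cup I')-\T(I')\le\T(I)+C_0$. Thus $\tau-\sqrt{\tau^2-|\sigma|^2}\le C_0$, which implies $|\sigma|^2\le2C_0\tau$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:exact}]
We use \eqref{eq:block} with $M=\ell\cosh d_*$, which is at least $\T(I^{(k)})$. By Lemma \ref{lem:glue}(a) and $\T(I^{(k)})\ge\ell$,
\[
\T(I_n)\le\Big(1+\frac{C_0}\ell\Big)\sum_{k:\,I^{(k)}\subset I_n}\T(I^{(k)})+O_\ell(1).
\]
Hence $v(U(c))\le(1+C_0/\ell)V(r)$. Let $\ell\to\infty$.
\end{proof}

\subsection{Movable cells}
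Let $N$ be large. Partition $\Z$ into consecutive \emph{cells}, one of which ends at $0$. Each cell consists of $J-1$ bonds, then an interval $I$ called its \emph{core}, and then $J$ more bonds. We require
\begin{equation}\label{eq:core}
N\le\T(I)\le N+1+C_0 .
\end{equation}
This is possible, since adding one bond increases $\T$ by at least $1$ and at most $1+C_0$. Note that a cell has $O(N)$ bonds.

Fix an optimal chain on each core. Given $u\in\C$ with $|u|\le\frac14$, move this chain by $g_u$. It then stays within distance $2d_*$ of $0$. Put the last vertex of every cell at $\zeta_*$, and fill in the remaining vertices with two joints. In this way any choice of one parameter $u$ per cell gives a chain on $\Z$, and the vertices of a cell depend continuously on its own parameter only.

\begin{lemma}\label{lem:cell}
The transfer matrix of \eqref{eq:Y} across a cell is $e^{iN\omega Z(u)}+O(N^{-1/2})$, uniformly in the cell, in $|u|\le\frac14$, and in complex $\omega$ with $|\omega|\le1/N$.
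\end{lemma}

\begin{proof}
The joints contribute factors $1+O(1/N)$. After conjugating by $g_u$, it is enough to treat the core with $u=0$. Label its vertices $\zeta_1,\zeta_2,\dots$, let $\tau_k$ be the cost of the first $k$ of them, and set
\[
G_k=\sum_{j\le k}Z(\zeta_j)-\tau_kZ,\qquad\Phi_k=(1+i\omega G_k)e^{i\omega\tau_kZ}.
\]
By Lemma \ref{lem:glue}(b), $G_k=O(\sqrt N)$. Since $Z(\zeta_k)+G_{k-1}=G_k+(\tau_k-\tau_{k-1})Z$, expanding to first order gives
\[
e^{i\omega Z(\zeta_k)}\Phi_{k-1}=\Phi_k+O(N^{-3/2}).
\]
There are $O(N)$ factors, each of norm $1+O(1/N)$, and $\Phi_0=1$. So their product differs from the last $\Phi_k$ by $O(N^{-1/2})$. By \eqref{eq:core}, this $\Phi_k$ is $e^{iN\omega Z}+O(N^{-1/2})$.
\end{proof}

\section{Construction of the phases}\label{sec:phases}

The errors in Lemma \ref{lem:cell} are small, but they could accumulate over many cells and reflect the wave. We now choose the parameters $u$ so that this does not happen on an interval of $\omega$.

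\subsection{A linear equation on a strip}
Let $\Sigma=\{x\in\C:\frac\pi8<\Im x<\frac{3\pi}8\}$ and $W=\tanh x$. We have
\begin{equation}\label{eq:tanh}
(1-|W|^2)|\cosh x|^2=\cos(2\Im x),\qquad 2\,\Im W\,|\cosh x|^2=\sin(2\Im x).
\end{equation}
The map $x\mapsto W$ takes $\Sigma$ conformally onto a lens in the upper half-plane with corners $\pm1$. It takes the line $\Im x=\frac\pi4$ onto the upper unit semicircle. On $\Sigma$, we have $\sqrt2-1\le|W|\le\sqrt2+1$, and $|\cosh x|$ is bounded away from zero.

\begin{lemma}\label{lem:linear}
For $n\in\Z$, let $\mu_n=\alpha_nW+\beta_n$, where $|\alpha_n\pm\beta_n|=1$ and $|\beta_n|\le\frac1{10}$. Let $f_n$ be analytic on $\Sigma$ with $|f_n(x)|\le\delta|\cosh x|^{-2}$. Then there are analytic functions $h_n$ on $\Sigma$ and numbers $k_n$ such that
\begin{equation}\label{eq:linear}
h_n-\mu_nh_{n-1}=f_n+\frac{k_n}{\cosh x},\qquad|h_n|,|k_n|\le C\delta,
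\end{equation}
with an absolute constant $C$. For fixed $\delta$, they can be chosen to depend continuously on the data, with respect to pointwise convergence in $n$ and $x$.
\end{lemma}

\begin{proof}
The assumptions give $|\alpha_n|^2+|\beta_n|^2=1$ and that $\alpha_n\overline{\beta_n}$ is purely imaginary. By \eqref{eq:tanh},
\[
(1-|\mu_n|^2)|\cosh x|^2=|\alpha_n|^2\cos(2\Im x)+\Im(\alpha_n\overline{\beta_n})\sin(2\Im x).
\]
This is at least $\frac13$ on $\Sigma_-=\Sigma\cap\{\Im x<\frac\pi6\}$, and at most $-\frac13$ on $\Sigma_+=\Sigma\cap\{\Im x>\frac\pi3\}$. As $|\mu_n|\le3$, we obtain
\[
\pm(|\mu_n|-1)\ge\tfrac1{12}|\cosh x|^{-2}\qquad\text{on }\Sigma_\pm .
\]
Therefore the series
\[
\varphi_n=\sum_{l\ge0}\mu_n\cdots\mu_{n-l+1}f_{n-l}\quad\text{on }\Sigma_-,\qquad
\varphi_n=-\sum_{l\ge1}\frac{f_{n+l}}{\mu_{n+1}\cdots\mu_{n+l}}\quad\text{on }\Sigma_+
\]
converge locally uniformly. They satisfy $\varphi_n-\mu_n\varphi_{n-1}=f_n$ and $|\varphi_n|\le12\delta$.

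Let $\Gamma$ be the positively oriented boundary of a horizontal strip that contains $x$ and has one edge in each of $\Sigma_\pm$. Define
\[
h_n(x)=\frac1{2\pi i}\int_\Gamma\frac{\varphi_n(s)}{\sinh(s-x)}\,ds,\qquad
k_n=\frac{\alpha_n}{2\pi i}\int_\Gamma\frac{\varphi_{n-1}(s)}{\cosh s}\,ds .
\]
These do not depend on $\Gamma$, so $h_n$ is analytic on all of $\Sigma$, and $|k_n|\le C\delta$. Each of $\Sigma_\pm$ contains a horizontal line at distance at least $\pi/60$ from $x$. Moving the contour to these lines changes $h_n(x)$ by at most the residue $\varphi_n(x)$. Hence $|h_n|\le C\delta$. Next,
\[
\varphi_n(s)-\mu_n(x)\varphi_{n-1}(s)=f_n(s)+\alpha_n\frac{\sinh(s-x)}{\cosh s\cosh x}\,\varphi_{n-1}(s).
\]
Dividing by $2\pi i\sinh(s-x)$ and integrating over $\Gamma$, we obtain \eqref{eq:linear} from Cauchy's formula for $f_n$. Continuity follows by dominated convergence in the series and in the integrals.
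\end{proof}

\subsection{An interval of transparency}
Let $\eta>0$ be small and $N\ge\eta^{-4}$. Group the cells in threes. The $n$-th \emph{block} consists of the bonds $j_{n-1}<j\le j_n$, with $j_0=0$. Its parameter is $u=(u^{(1)},u^{(2)},u^{(3)})\in\C^3$, with $|u|:=\max_i|u^{(i)}|\le\eta$. Let $M_n=M_n(\omega;u)$ be the transfer matrix of \eqref{eq:Y} across this block.

We use the variables $w=e^{2iN\omega}$ and $W=w^3$ on the domain
\[
\Omega=\{W=\rho e^{i\vartheta}:\ \tfrac13<\rho<3,\ -1<\vartheta<4\},\qquad 6N\omega=\vartheta-i\log\rho .
\]
Here $|\omega|\le1/N$, and $\Omega$ contains the closed lens $\overline{\tanh\Sigma}$. So functions of $\omega$ may be viewed as functions of $W\in\Omega$, or of $x\in\Sigma$. The corners $W=1$ and $W=-1$ correspond to $w=1$ and $w=w_*:=e^{i\pi/3}$.

\begin{proposition}\label{prop:fixed}
If $\eta$ is small enough, there are parameters $u_n$ with $|u_n|\le\eta$ and analytic functions $z_n,\Lambda_n$ on the lens such that, for all $n\in\Z$,
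\begin{equation}\label{eq:invariant}
M_n(\omega;u_n)\begin{bmatrix}z_{n-1}\\1\end{bmatrix}=\Lambda_n\begin{bmatrix}z_n\\1\end{bmatrix},\qquad
z_n=O(\eta),\qquad\Lambda_n=e^{-3iN\omega}(1+O(\eta)).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the form of $M_n$.} For a single cell with parameter $u\in\C$, \eqref{eq:Z} gives
\[
e^{iN\omega}e^{iN\omega Z(u)}=\frac{w+1}2+\frac{w-1}2Z(u)=\begin{bmatrix}w&(1-w)u\\(w-1)\bar u&1\end{bmatrix}+O(|u|^2).
\]
Multiply three such matrices and use Lemma \ref{lem:cell}. On $\Omega$ we obtain
\[
M_n=(M_n)_{22}\begin{bmatrix}A_n&B_n\\E_n&1\end{bmatrix},\qquad(M_n)_{22}=e^{-3iN\omega}(1+O(\eta^2)),
\]
where
\[
A_n=W+O(\eta^2),\qquad B_n=(1-w)P_u+O(\eta^2),\qquad E_n=O(\eta),
\]
and $P_u=u^{(1)}w^2+u^{(2)}w+u^{(3)}$. Thus it is enough to solve
\begin{equation}\label{eq:riccati}
z_n=A_nz_{n-1}+B_n-E_nz_nz_{n-1}
\end{equation}
with $z_n=O(\eta)$, and to put $\Lambda_n=(M_n)_{22}(1+E_nz_{n-1})$.

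\emph{Step 2: interpolation at the corners.} At $W=1$ we have $M_n=1$, and at $W=-1$ we have $M_n\in\mathrm{SU}(1,1)$. Hence
\begin{equation}\label{eq:corners}
|A_n(\pm1)|=1,\qquad B_n(1)=E_n(1)=0,\qquad|E_n(-1)|=|B_n(-1)| .
\end{equation}
Let $q=(1-w)(w-w_*)$. Then $|q|\le C|1-W^2|=C|\cosh x|^{-2}$ on $\Sigma$.

Let $\mu_n=\alpha_nW+\beta_n$ agree with $A_n$ at $W=\pm1$. Let $R_n$ be the polynomial in $w$ of degree at most two that agrees with $B_n/(1-w)-P_u$ at $w=1$, and has the same value and derivative at $w_*$. Then
\begin{equation}\label{eq:split}
A_n=\mu_n+q\tilde A_n,\quad B_n=(1-w)(P_u+R_n)+q^2\tilde B_n,\quad E_n=\tfrac12E_n(-1)(1-W)+q\tilde E_n,
\end{equation}
with $\tilde A_n,\tilde B_n,\tilde E_n$ analytic on $\Omega$. The corners are interior points of $\Omega$. So Cauchy's estimates and the maximum principle show that $\beta_n$, $R_n$, $\tilde A_n$ and $\tilde B_n$ are $O(\eta^2)$, and that $\tilde E_n=O(\eta)$. All of them depend continuously on $u$. By \eqref{eq:corners}, $\mu_n$ satisfies the assumptions of Lemma \ref{lem:linear}.

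\emph{Step 3: a fixed point.} Let $\mathcal X$ be the set of sequences $(u_n,h_n)_{n\in\Z}$, where $|u_n|\le\eta$ and $h_n$ is analytic on $\Sigma$ with $|h_n|\le\eta$. We give $\mathcal X$ the product topology, with locally uniform convergence in each $h_n$. By Montel's theorem it is a compact convex subset of a Fr\'echet space, and convergence in $\mathcal X$ is the same as pointwise convergence.

For $(u,h)\in\mathcal X$, evaluate \eqref{eq:split} at $u_n$ and set
\[
f_n=q\tilde A_nh_{n-1}+\frac{q\tilde B_n}{\cosh x}-q^2\cosh x\;\tilde E_nh_nh_{n-1}.
\]
Then $|f_n|\le C\eta^2|\cosh x|^{-2}$. Let $(h_n^{\rm new},k_n)$ be the solution given by Lemma \ref{lem:linear}, and define $u_n^{\rm new}\in\C^3$ by the polynomial identity
\[
P_{u_n^{\rm new}}=k_n(w-w_*)-R_n .
\]
Both $u_n^{\rm new}$ and $h_n^{\rm new}$ are $O(\eta^2)$. For small $\eta$ we have therefore defined a continuous map of $\mathcal X$ into itself. By the Schauder--Tychonoff theorem, it has a fixed point $(u,h)$.

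At the fixed point, \eqref{eq:split} gives $B_n=k_nq+q^2\tilde B_n$. In particular $B_n(-1)=0$. By \eqref{eq:corners}, $E_n(-1)=0$, and so $E_n=q\tilde E_n$. Multiplying \eqref{eq:linear} by $q\cosh x$, we see that $z_n=qh_n\cosh x$ solves \eqref{eq:riccati}. Finally, $|z_n|\le C\eta$.
\end{proof}

\subsection{Wave packets and the lower bound}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:exact}]
Take the chain with the parameters $u_n$ of Proposition \ref{prop:fixed}, and let $c\in\CC(r)$ be given by Lemma \ref{lem:path}. Let $Y_j(\omega)$ solve \eqref{eq:Y} with $Y_0=(z_0,1)^\top$. By \eqref{eq:invariant},
\[
Y_{j_n}=e^{-i\Theta_n(\omega)}(z_n,1)^\top,\qquad|\Theta_n(\omega)-3Nn\omega|\le C\eta|n|,
\]
with $\Theta_n$ analytic on the lens. For real $\omega$ the transfer matrices lie in $\mathrm{SU}(1,1)$. Thus $|e^{-i\Theta_n}|^2(1-|z_n|^2)=1-|z_0|^2$, and $e^{-i\Theta_n}$ is bounded uniformly in $n$.

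In the variable $N\omega$, the lens is a fixed domain containing $(0,\pi/6)$. On $\mathcal I=[\frac\pi{18N},\frac\pi{9N}]$, Cauchy's estimates therefore give
\begin{equation}\label{eq:theta}
|\Theta_n'-3Nn|\le3N\epsilon|n|,\qquad\epsilon:=C'\eta<\tfrac12 .
\end{equation}
From now on $\eta$ and $N$ are fixed, and constants may depend on them. The higher derivatives of $\Theta_n$ are $O(|n|)$ on $\mathcal I$.

Let $\psi^\omega$ be the solution of $U\psi=e^{-i\omega}\psi$ given by Lemma \ref{lem:path}. The $\zeta_j$, and hence the $F_j^{-1}$, are bounded, and the blocks have bounded length. So on a bond $j$ with $j_n\le j<j_{n+1}$, the solution $\psi^\omega$ equals $e^{-i\Theta_n(\omega)}$ times a vector that is analytic on the lens and bounded uniformly in $j$. Choose a nonzero smooth $\chi$ supported in the interior of $\mathcal I$, and define pointwise
\[
\psi(t)=\int\chi(\omega)e^{-i\omega t}\psi^\omega\,d\omega,\qquad\text{so that}\qquad\psi(t)=U^t\psi(0)\quad(t\in\Z).
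\]
At each site these are the Fourier coefficients of a smooth function, which is not identically zero at every site. Hence $\psi(0)\ne0$.

Suppose that either $t=0$ and $n\neq0$, or
\begin{equation}\label{eq:region}
t>0\quad\text{and}\quad3Nn\ge-(1-2\epsilon)t .
\end{equation}
Then \eqref{eq:theta} shows that $|\Theta_n'+t|$ is at least a positive constant times $|n|+t$ on $\mathcal I$. Two integrations by parts show that $\psi(t)$ is $O((|n|+t)^{-2})$ on the bonds $j_n\le j<j_{n+1}$. The case $t=0$ gives $\psi(0)\in\Dom Q$. The Fourier representation then also shows that $\psi(0)$ lies in the absolutely continuous subspace. The case $t>0$ shows that the total mass in the region \eqref{eq:region} is $O(t^{-3})$.

Let $k<0$, and define $n$ by $j_n\le k<j_{n+1}$. The interval $I_k$ contains $|n|-1$ blocks. By superadditivity and \eqref{eq:core}, $\T(I_k)\ge3N(|n|-1)$. So at the time
\[
t_k=\Big\lceil\frac{\T(I_k)+3N}{1-2\epsilon}\Big\rceil
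\]
all bonds $j\ge k$ belong to the region \eqref{eq:region}. Consequently $\|Q\psi(t_k)\|\ge|k|(\|\psi(0)\|-o(1))$ as $k\to-\infty$, and
\[
v(U(c))\ge(1-2\epsilon)\limsup_{k\to-\infty}\frac{|k|}{\T(I_k)} .
\]

For real $\omega$, the map $(y_1,y_2)\mapsto(\overline{y_2},\overline{y_1})$ commutes with $\mathrm{SU}(1,1)$. Applied to $Y_j$, it gives a second solution of \eqref{eq:Y}, in which $\Theta_n$ is replaced by $-\overline{\Theta_n}$. The corresponding packet moves to the right, and the same argument gives the bound for $k\to+\infty$. Hence $v(U(c))\ge(1-2C'\eta)V(r)$. Since $\eta$ is arbitrarily small, the theorem follows.
\end{proof}

\appendix

\section{A profile for which the formula fails}\label{app:example}

\begin{theorem}\label{thm:example}
There is a profile with $\sup_{c\in\CC(r)}v(U(c))<V(r)$.
\end{theorem}

\begin{proof}
Let $\gamma=1/100$, $n_k=10^{2^k}$ and $L_k=n_{k+1}/\gamma$ for $k\ge1$. Set $r_{\pm n_k}=2/L_k$. At the neighbors of the sites $\pm n_k$, set $d_j=d_{n_k}/2$. Let $r_j=1$ elsewhere. Put $s_j=d_{n_k}/2$ on the bonds adjacent to $\pm n_k$, and $s_j=0$ on all other bonds. Then \eqref{eq:tri} holds. For $n=n_{k+1}-2$ we get $\T(I_n)\le n+L_1+\dots+L_k$, and so $V(r)\ge\gamma/(1+\gamma)$.

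Now let $c\in\CC(r)$, and let $\psi$ be finitely supported and normalized. Its parts on the even and odd sites have disjoint supports at all times, so we may assume that $\psi$ lives on sites of one parity. Let $\Pi_k$ be the projection onto the bonds $j\ge n_k$ and $j<-n_k$. The operator $U^*\Pi_kU-\Pi_k$ acts only at the sites $\pm n_k$. There it equals $\pm A_+$ from the proof of Lemma \ref{lem:local}, so its norm is $2/L_k$.

The angle between $U^t\psi$ and $\ker\Pi_k$ is $\arcsin\|\Pi_kU^t\psi\|$. By the triangle inequality for angles, it grows by at most $\arcsin(2/L_k)$ in one step. By parity, it does not change at every second step. It is zero at $t=0$ for large $k$. Write $S(\tau)=\sin^2\min\{\max\{\tau,0\},\pi/2\}$. Since the walk moves one site per step, the probability $P_t(x)$ that $|Q|>x$ at time $t$ satisfies
\[
P_t(x)\le S\Big(\frac{t-x+n_k+2}2\arcsin\frac2{L_k}\Big)\qquad\text{for }x\ge n_k .
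\]

Let $n_k^{3/2}\le t<n_{k+1}^{3/2}$, and write $\|QU^t\psi\|^2=\int_0^{t+C}2xP_t(x)\,dx$. The range $x<n_k$ contributes $o(t^2)$. So does the range $x\ge n_{k+1}$, by the last bound with $k+1$ in place of $k$. In the remaining range, substitute $x=L_k\sigma$ and $t=L_k\tau$. The argument of $S$ becomes $\tau-\sigma+o(\tau)$. As $\sqrt S$ is $1$-Lipschitz and vanishes at $0$, we obtain
\[
\limsup_{t\to\infty}\frac{\|QU^t\psi\|^2}{t^2}\le\sup_{\tau>0}\int_0^\gamma2\sigma\,\frac{S(\tau-\sigma)}{\tau^2}\,d\sigma .
\]
If $\tau\le\frac13$, then $S(\tau-\sigma)/\tau^2\le1-3\sigma$. If $\tau\ge\frac13$, then $S(\tau-\sigma)/\tau^2\le9\sin^2\frac13<1-2\gamma$. In both cases the integral is at most $\gamma^2(1-2\gamma)$, which is smaller than $\gamma^2/(1+\gamma)^2$.
\end{proof}

\section{A product lower bound for periodic coins}\label{app:lower}

Theorem C.1 of \cite{AJO} bounds the velocity of a periodic walk from below by
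\[
p\prod_{j=1}^p\frac{r_j}{1+|b_j|}\ \Big(\sum_{j=1}^p\frac1{1+|b_j|}\Big)^{-1},
\]
which is at most $r_1\cdots r_p$. The factors $1+|b_j|$ can be removed.

\begin{theorem}
Every $p$-periodic $c\in\CC(r)$ satisfies $v(U(c))\ge r_1\cdots r_p$.
\end{theorem}

Equality holds for the electric walks of odd period \cite{ACSW}.

\begin{proof}
We may assume $p\ge2$. Let $M(\lambda)=T_p(\lambda)\cdots T_1(\lambda)$ as in \eqref{eq:transfer}, and let $\Delta=\prod_ja_j/\overline{a_j}$. By \cite[Theorem 6.1 and Appendix C]{AJO}, the eigenvalues of $\widehat U(\theta)$ satisfy
\[
\Tr M(\lambda)=e^{-i\theta}+\Delta e^{i\theta},
\]
and they are simple if $e^{-2i\theta}\ne\Delta$. Expanding the product shows that $\Tr M(\lambda)=\lambda^{-p}P(\lambda^2)/\prod_j\overline{a_j}$, where $P$ is a monic polynomial of degree $p$.

Choose $\theta_0$ with $e^{-2i\theta_0}=-\Delta$. At $\theta_0$ the right-hand side vanishes, and its derivative has modulus $2$. So $P$ has $p$ distinct zeros $z_1,\dots,z_p$ on the unit circle, and a branch with $\lambda(\theta_0)^2=z_k$ has $|\lambda'(\theta_0)|=r_1\cdots r_p/|P'(z_k)|$. The product $\prod_k|P'(z_k)|$ is the squared modulus of a Vandermonde determinant. By Hadamard's inequality it is at most $p^p$. Hence $|P'(z_k)|\le p$ for some $k$, and \eqref{eq:floquet} completes the proof.
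\end{proof}

\end{document}
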